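\documentclass[10pt,aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\by}{{\bf y}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Range and depth of time of flight anticorrelations in a trapped Bose condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the momentum correlations of a large, harmonically trapped Bose condensate in two and three dimensions, at zero and at finite temperature, within number conserving Bogoliubov theory. A single formula covers the condensate peak, the phonon tail and the crossover between them. Beyond the central peak, opposite momenta obey the parameter free law $g^{(2)}(\bk,-\bk)=2-4p+3p^2$, with $p$ the condensed fraction of the mode $\bk$. The known anticorrelation dip at $|\bk|\sim1/R_c$, with $R_c$ the condensate radius, is thus the first of a series of rings, in which $g^{(2)}$ falls to $2/3$ however large the particle number $N$ is. The rings end at a wave number $k_*\gg1/R_c$, which we compute; in two dimensions $k_*R_c=(24\sqrt2\,N\hbar\omega/\mu)^{1/3}$ at $T=0$. We also prove that at $T=0$ the leading contribution to the correlation of opposite momenta is never positive, for any trap and any repulsive coupling.
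\end{abstract}

\maketitle

\section{Introduction}

Since the intensity interferometry of Hanbury Brown and Twiss~\cite{HBT}, fluctuations have served to expose correlations that an averaged signal hides. For cold atoms this idea takes the form of noise measurements after time of flight (ToF)~\cite{Altman}. If interactions can be neglected during the expansion, these yield the covariance $C(\bk,\bk')$ of the momentum occupations in the trap.

In a uniform condensate, atoms are excited in pairs, and opposite momenta are positively correlated. This pairing has been observed~\cite{Tenart}, and so has its suppression at stronger coupling~\cite{Bureik}. Negative correlations occur as well. They were predicted for one dimensional gases~\cite{Mathey,Bouchoule} and later measured~\cite{Fang}. They also arise in a trapped ideal gas, where Wright \emph{et al.}~\cite{Wright} traced them to interference between the condensate and the excited modes.

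For an interacting two dimensional condensate, Lovas, D\'ora, Demler and Zar\'and~\cite{Lovas} solved the number conserving Bogoliubov equations numerically at $T=0$. They found a dip in $C(\bk,-\bk)$ for $|\bk|\sim1/R_c$, with $R_c$ the radius of the cloud, and a positive tail at large $|\bk|$. They concluded that $1/R_c$ sets the extent of the anticorrelated region, and estimated the dip to be $N^{1/2}$ times smaller than the uncorrelated background. Butera, Cl\'ement and Carusotto~\cite{Butera} later treated finite temperatures, numerically and in one dimension, leaving out the momenta occupied by the condensate. Many-body computations for one dimensional traps are also available~\cite{Sakmann}. To our knowledge, the sign of the dip has not been established in general, and the passage from negative to positive correlations has not been calculated.

Here we settle both questions. The sign follows from an operator inequality, valid at $T=0$ for every trap and coupling strength. For large isotropic clouds in $d=2$ and $d=3$ dimensions we obtain the correlation function itself, at zero and finite temperature, in terms of the condensate amplitude and one explicit phonon kernel. The ingredients are familiar: the hydrodynamic modes of Stringari~\cite{Stringari}, their quantization~\cite{WuGriffin,FetterRokhsar}, and the oscillating Thomas-Fermi momentum distribution~\cite{Zambelli}. We do not assume hydrodynamics, however. We derive it from the Bogoliubov equations, uniformly in the wave number and with control of the edge of the cloud, where it fails locally.

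The solution changes the picture of Ref.~\cite{Lovas} in two ways. First, anticorrelations persist to a wave number $k_*$ parametrically larger than $1/R_c$, in rings that follow the diffraction pattern of the condensate. Second, their depth relative to the background reaches $1/3$, independently of $N$, of the coupling and of the temperature. The small $N^{-1/2}$ contrast is a property of the central peak.

Section~\ref{sec:methods} sets up the Bogoliubov problem and solves it for a large cloud. Section~\ref{sec:results} presents the correlation functions and a simple model for them, and Sec.~\ref{sec:conclusion} concludes.

\section{Methods}
\label{sec:methods}

\subsection{Number conserving Bogoliubov theory}
\label{sub:bog}

Consider $N$ bosons of mass $m$, with contact coupling $g>0$, in the potential $m\omega^2{\bf x}^2/2$. Let $\varphi_0$ be the normalized Gross-Pitaevskii ground state and $\mu$ its chemical potential. We measure energies, including the temperature $T$, in units of $\mu$, and lengths in units of $R_c=\sqrt{2\mu/m\omega^2}$. We write
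\[
\by={\bf x}/R_c,\quad r=|\by|,\quad \bq=\bk R_c,\quad q=|\bq|,\quad \zeta=\frac{\hbar\omega}{2\mu},\quad t=1-r^2,\quad \rho=\max(t,0).
\]
The healing length is $\xi_h=\hbar/\sqrt{m\mu}=\sqrt2\,\zeta R_c$. The profile $\eta=\sqrt{gN/\mu}\,\varphi_0>0$ solves
\begin{equation}\label{GP}
\zeta^2\nabla^2\eta=(\eta^2-t)\,\eta .
\end{equation}
It is radial and nonincreasing, by uniqueness of the minimizer and symmetric rearrangement~\cite{LSY}, and $\eta\le1$ by the maximum principle. Below, $\|\cdot\|$ is the $L^2$ norm or the operator norm, $e_\bq=e^{i\bq\cdot\by}$, and $c$ denotes positive constants that may change from line to line. Further, $\phi_\bq=\langle e_\bq,\eta\rangle/\|\eta\|$, and $\Phi_\bq=\sqrt N\phi_\bq$ is the condensate amplitude.

Let $\hat\Lambda$ be the number conserving field of the noncondensed atoms~\cite{CastinDum}, and $\delta\hat N=\int\hat\Lambda^\dagger\hat\Lambda$. As in Ref.~\cite{Lovas}, the momentum occupation is
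\begin{equation}\label{nq}
\hat n_\bq=|\Phi_\bq|^2\bigl(1-\delta\hat N/N\bigr)+\Phi_\bq^*\hat\Lambda_\bq+\Phi_\bq\hat\Lambda_\bq^\dagger+\hat\Lambda_\bq^\dagger\hat\Lambda_\bq .
\end{equation}
All our statements concern this operator in the Gibbs state of the quadratic Bogoliubov Hamiltonian. We denote by $C(\bq,\bq')$ its covariance with the shot noise term $\propto\delta(\bq-\bq')$ removed. The terms linear in $\hat\Lambda$ contribute $C^{(1)}$ and the quadratic ones $C^{(2)}$.

Let $Q$ project onto the functions orthogonal to $\eta$. On this subspace we define
\[
A=-\zeta^2\nabla^2-t+\eta^2,\qquad B=A+2Q\eta^2Q .
\]
As a differential operator $A$ annihilates $\eta$, so that
\begin{equation}\label{gsr}
\langle\eta\theta,A\,\eta\theta\rangle=\zeta^2\|\eta\nabla\theta\|^2 .
\end{equation}
In particular $0<A\le B$. The Bogoliubov equations read $A(u_s-v_s)=\varepsilon_s(u_s+v_s)$ and $B(u_s+v_s)=\varepsilon_s(u_s-v_s)$, and the $\varepsilon_s$ are the eigenvalues of $\cE=(A^{1/2}BA^{1/2})^{1/2}$. Summing over modes gives the covariances of the phase quadrature $-i(\hat\Lambda-\hat\Lambda^\dagger)$ and of the density quadrature $\hat\Lambda+\hat\Lambda^\dagger$,
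\begin{subequations}\label{PS}
\begin{align}
P&=A^{-1/2}\,\cE\coth\frac{\cE}{2T}\,A^{-1/2}=2T\sum_\Omega\cR_\Omega,\qquad \cR_\Omega=(A+\Omega^2B^{-1})^{-1},\\
S&=A^{1/2}\,\cE^{-1}\coth\frac{\cE}{2T}\,A^{1/2}=2T\sum_\Omega(B+\Omega^2A^{-1})^{-1}.
\end{align}
\end{subequations}
Here $\Omega\in2\pi T\mathbb Z$. At $T=0$ the sum $2T\sum_\Omega$ becomes $\pi^{-1}\int\dd\Omega$, and we write $P_0$ and $S_0=P_0^{-1}$. The normal and anomalous averages are the real symmetric operators
\begin{equation}\label{ga}
\gamma=\tfrac14(P+S-2),\qquad\alpha=\tfrac14(S-P).
\end{equation}
Their kernels are $\gamma(\bq,\bq')=\langle\hat\Lambda_\bq^\dagger\hat\Lambda_{\bq'}\rangle=\langle Qe_{\bq'},\gamma Qe_\bq\rangle$ and $\alpha(\bq,\bq')=\langle\hat\Lambda_\bq\hat\Lambda_{\bq'}\rangle=\langle Qe_{\bq'},\alpha Qe_{-\bq}\rangle$. These and $\Phi_\bq$ are real by inversion symmetry.

Wick's theorem, with $[\hat\Lambda_\bq,\hat\Lambda^\dagger_{\bq'}]=(2\pi)^d\delta(\bq-\bq')-\phi_\bq\phi_{\bq'}$ and $\Gamma=\gamma+\gamma^2+\alpha^2$, now gives
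\begin{subequations}\label{wick}
\begin{align}
C^{(1)}&=2\Phi_\bq\Phi_{\bq'}\,[\gamma(\bq,\bq')+\alpha(\bq,\bq')]-N\phi_\bq^2\phi_{\bq'}^2,\\
C^{(2)}&=\gamma(\bq,\bq')^2+\alpha(\bq,\bq')^2-\phi_\bq\phi_{\bq'}\gamma(\bq,\bq')
-\phi_\bq^2\,\Gamma(\bq',\bq')-\phi_{\bq'}^2\,\Gamma(\bq,\bq)+\phi_\bq^2\phi_{\bq'}^2\,{\rm Tr}\,\Gamma .
\end{align}
\end{subequations}
At $T=0$ these are the two contributions evaluated numerically in Ref.~\cite{Lovas}.

We shall need several operator inequalities. Since $A\le B$, we have $A+\Omega^2B^{-1}\le A+\Omega^2A^{-1}\le B+\Omega^2A^{-1}$. Inverting and summing over $\Omega$ yields $S\le P$ and
\begin{equation}\label{order}
S_0\le1\le P_0 .
\end{equation}
The bounds $0\le\coth x-1\le\min(1/x,\,c/x^3)$, applied to the closed forms in Eq.~\eqref{PS}, give
\begin{equation}\label{thermal}
0\le P-P_0\le2TA^{-1},\qquad P-P_0\le cT^3A^{-1}B^{-1}A^{-1},\qquad 0\le S-S_0\le2TB^{-1}.
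\end{equation}
Because $1-S\le1-P_0^{-1}\le P_0-1\le P-1$, it follows that
\begin{equation}\label{dominate}
-(P-1)\le S-1\le P-1 .
\end{equation}
The seminorm $\|f\|_*=\langle Qf,(P-1)Qf\rangle^{1/2}$ therefore controls both quadratures.

Finally, $\cR_\Omega$ is a parallel sum of two positive operators, and obeys the variational principle~\cite{AndersonTrapp}
\begin{equation}\label{var}
\langle f,\cR_\Omega f\rangle=\min_{f_1+f_2=f}\bigl[\langle f_1,A^{-1}f_1\rangle+\Omega^{-2}\langle f_2,Bf_2\rangle\bigr],\qquad f,f_1,f_2\perp\eta .
\end{equation}
Optimizing over $f_2\propto f$ and integrating over $\Omega$, we get
\begin{equation}\label{geo}
\langle f,P_0f\rangle\le\langle f,A^{-1}f\rangle^{1/2}\langle f,Bf\rangle^{1/2}.
\end{equation}
The choice $f_2=\Omega^2(A^2+\Omega^2)^{-1}f$ instead bounds Eq.~\eqref{var} by $\langle f,A(A^2+\Omega^2)^{-1}f\rangle+2\Omega^2\|\eta(A^2+\Omega^2)^{-1}f\|^2$. Partial fractions then lead to
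\begin{equation}\label{tail}
\langle f,(P_0-1)f\rangle\le\frac2\pi\int\dd\Omega\,\|\eta\,(A+i\Omega)^{-1}f\|^2 .
\end{equation}

\subsection{Asymptotic solution}
\label{sub:asym}

Let $d=2$ or $3$, and set
\[
\kappa=\max(1,q),\qquad M=\frac1{\zeta\kappa}+\frac{T}{(\zeta\kappa)^2}.
\]
We consider any sequence of parameters and wave numbers with
\begin{equation}\label{limit}
(1+T)\,\zeta\kappa\to0,\qquad |q-q'|\ \text{bounded},
\end{equation}
the directions of $\bq$ and $\bq'$ being arbitrary. For $k_BT\lesssim\mu$, the first condition means $\xi_h\ll R_c$ and $|\bk|\xi_h\ll1$. It implies $M\to\infty$.

The operator $-\nabla\cdot\rho\nabla$ on the unit ball has an orthonormal basis of polynomial eigenfunctions $Z_s$, with eigenvalues $\lambda_s$~\cite{Stringari}. The constant is labeled $s=0$. We define the phonon kernel
\begin{equation}\label{G}
G(\bq,\bq')=\sum_{s\neq0}h_s(\bq)h_s^*(\bq')\,\frac{\coth(\epsilon_s/2T)}{2\epsilon_s},\qquad\epsilon_s=\zeta\sqrt{2\lambda_s},
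\end{equation}
where
\begin{equation}\label{h}
h_s(\bq)=\Bigl\langle Z_s,\ \sqrt\rho\,e_\bq-\rho\,\frac{\int\sqrt\rho\,e_\bq}{\int\rho}\Bigr\rangle .
\end{equation}
In this subsection we prove that, in the limit \eqref{limit},
\begin{equation}\label{kernels}
\gamma(\bq,\bq')=G(\bq,\bq')+o(M),\qquad\alpha(\bq,\bq')=-G(\bq,-\bq')+o(M),
\end{equation}
and that, if also $q\to\infty$,
\begin{equation}\label{local}
G(\bq,\bq')=\int_{r<1}\dd^d\by\;\rho\,\frac{\coth(\epsilon_q/2T)}{2\epsilon_q}\,e^{i(\bq-\bq')\cdot\by}+o(M),\qquad\epsilon_q(\by)=\zeta q\sqrt{2\rho}.
\end{equation}

To do so we split the plane wave as $e_\bq=(b_1+b_2+b_3)e_\bq$, with smooth radial cutoffs $0\le b_i\le1$, $|\nabla b_i|\le c/\delta$. They are supported in the interior $r\le1-\delta$, the edge $|r-1|\le2\delta$ and the exterior $r\ge1+\delta$, respectively. We take the limit \eqref{limit} first and $\delta\to0$ afterwards. Only constants written $c_\delta$ depend on $\delta$.

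\subsubsection{Condensate profile}

With $\ell=\zeta^{2/3}$, the profile satisfies
\begin{equation}\label{profile}
|\eta-\sqrt\rho|\le c\,\zeta^2(\ell+|t|)^{-5/2}.
\end{equation}
Finer expansions are known~\cite{Gallo}, but Eq.~\eqref{profile} has a short proof by comparison. Fix a large constant $K$.

On a ball of radius $\ell$ about $\by_0$, let $\rho_m$ be the maximum of $\rho$. The function $\sqrt{\rho_m}+4\zeta\ell/(\ell^2-|\by-\by_0|^2)$ is a supersolution of Eq.~\eqref{GP} that diverges at the boundary, so it lies above $\eta$. Hence $\eta\le c\sqrt\ell$ for $|t|\le K\ell$, which is Eq.~\eqref{profile} in that region.

Next let $t_0=t(\by_0)\ge K\ell$. On the ball of radius $t_0/8$ about $\by_0$ we have $t\ge t_0/2$. Multiples of the Dirichlet ground state of this ball, of height up to $\sqrt{t_0}/2$, are therefore strict subsolutions. Raising the height from zero shows that $\eta\ge\sqrt t/2$ for $t\ge K\ell$. In this region
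\[
\bigl[-\zeta^2\nabla^2+\eta(\eta+\sqrt t)\bigr](\eta-\sqrt t)=\zeta^2\nabla^2\sqrt t=O(\zeta^2t^{-3/2}),\qquad\eta(\eta+\sqrt t)\ge3t/4 .
\]
For $t\le-K\ell$ we have instead $(-\zeta^2\nabla^2+|t|)\eta\le0$. In both regions $\zeta^2\nabla^2|t|^{-5/2}\le\frac14|t|^{-3/2}$ if $K$ is large and $\zeta$ small. A large multiple of $\zeta^2|t|^{-5/2}$ is thus a barrier for $|\eta-\sqrt\rho|$, and Eq.~\eqref{profile} follows.

Consequently $\eta\to\sqrt\rho$ uniformly, in $L^1$ and in $L^2$, and
\begin{equation}\label{kin}
\zeta^2\|\nabla\eta\|^2=\int(t-\eta^2)\eta^2\to0 .
\end{equation}

\subsubsection{Excitation gap}

Let $w=\eta\theta\perp\eta$, normalized by $\|\eta\nabla\theta\|=1$. We claim that
\begin{equation}\label{sphere}
\|w\|\le c,\qquad
\|w(r,\cdot)\|_{\rm ang}\le c\,\eta(r)\Bigl[1+\Bigl(\int_{1/2}^r\frac{\dd r'}{\eta(r')^2}\Bigr)^{1/2}\Bigr]\quad(r\ge\tfrac12),
\end{equation}
where $\|\cdot\|_{\rm ang}$ is the $L^2$ norm over directions.

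Subtract from $\theta$ its mean $\bar\theta$ over $r<1/2$, and put $\tilde w=\eta(\theta-\bar\theta)$. The Poincar\'e and trace inequalities bound $\theta-\bar\theta$ in $L^2$ on this ball and on its surface. Radial integration and the Cauchy-Schwarz inequality then give the second bound for $\tilde w$. As $\eta$ is nonincreasing, $\tilde w$ is bounded in $L^2(r<2)$. Moreover $\zeta^2=\langle\tilde w,A\tilde w\rangle\ge-\int t|\tilde w|^2$, which bounds it in $L^2(r>2)$. Since $w=Q\tilde w$, both $\|w\|$ and $\bar\theta$ are bounded, proving Eq.~\eqref{sphere}.

By Eq.~\eqref{gsr}, the first bound means $A\ge c\zeta^2$. Since $B\le A+2$, Eq.~\eqref{PS} gives $P_0\le(1+2/A)^{1/2}$, and with Eq.~\eqref{thermal},
\begin{equation}\label{norm}
\|\gamma\|\le\|P\|\le c\,(1/\zeta+T/\zeta^2)\le c\,\kappa^2M .
\end{equation}

\subsubsection{Exterior of the cloud}

Take $f=b_3e_\bq$ and $z_\Omega=f/(-t+\zeta^2q^2+i\Omega)$. Then $(A+i\Omega)z_\Omega=f+\tau_\Omega$. The remainder $\tau_\Omega$ consists of $\eta^2z_\Omega$ and of terms in which $\zeta^2\nabla^2$ differentiates the envelope of $z_\Omega$. Since $d\le3$, and by Eq.~\eqref{profile},
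\[
\|z_\Omega\|\le c_\delta,\qquad\sup|z_\Omega|\le\frac{c_\delta}{1+|\Omega|},\qquad\|\tau_\Omega\|\le c_\delta\,\zeta^2\kappa .
\]
We insert $(A+i\Omega)^{-1}Qf=Qz_\Omega-(A+i\Omega)^{-1}Q\tau_\Omega$ in Eq.~\eqref{tail}. The first term has $\|\eta Qz_\Omega\|\le c_\delta/(1+|\Omega|)$. The second contributes at most $c_\delta\int\dd\Omega\,\zeta^4\kappa^2/(\zeta^4+\Omega^2)=O(\zeta^2\kappa^2)$. Hence $\langle Qf,(P_0-1)Qf\rangle\le c_\delta$.

For the thermal part we write $Qf=AQz_0-Q\tau_0$. The first two bounds of Eq.~\eqref{thermal}, applied to the second and the first term respectively, give
\[
\langle Qf,(P-P_0)Qf\rangle\le c_\delta T\zeta^2\kappa^2+cT^3\|A^{-1/2}Qz_0\|^2 .
\]
Repeating the construction, $z'=z_0/(-t+\zeta^2q^2)$ satisfies $Az'=z_0+\tau'$ with $\|\tau'\|\le c_\delta\zeta^2\kappa$. Therefore $\|A^{-1/2}Qz_0\|\le\langle z',z_0+\tau'\rangle^{1/2}+c\|\tau'\|/\zeta\le c_\delta$. Altogether
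\begin{equation}\label{exterior}
\|b_3e_\bq\|_*^2\le c_\delta(1+T^3)=o(M).
\end{equation}
The same estimates show that plane waves truncated at a large radius converge in $\|\cdot\|_*$, so the kernels in Eq.~\eqref{wick} are well defined.

\subsubsection{Edge of the cloud}

Let $w=\eta\theta$ be normalized as above, and $|r-1|\le2\delta$. We split the integral in Eq.~\eqref{sphere} at $1-\sqrt\delta$. By monotonicity, for small $\zeta$,
\[
\eta(r)^2\int_{1/2}^r\frac{\dd r'}{\eta(r')^2}\le\frac{\eta(1-2\delta)^2}{\eta(1-\sqrt\delta)^2}+\sqrt\delta+2\delta\le c\sqrt\delta .
\]
Thus $\|w(r,\cdot)\|_{\rm ang}\le c\,\delta^{1/4}$ on the edge. Monotonicity also means $|\nabla\eta|=-\partial_r\eta$, so an integration by parts gives
\[
\int b_2|\theta||\nabla\eta|=\int\eta\,\nabla\cdot\Bigl(\frac{\by}{r}\,b_2|\theta|\Bigr)\le\int b_2\,\eta|\nabla\theta|+\int\bigl(|\nabla b_2|+c\,b_2\bigr)|w|\le c\,\delta^{1/4}.
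\]
It follows that the $L^1$ norms of $b_2w$ and of $\nabla(b_2w)$ are at most $c\,\delta^{1/4}$, whence $|\langle b_2e_\bq,w\rangle|\le c\,\delta^{1/4}/\kappa$.

For $f=Qb_2e_\bq$, taking the supremum over $w$ yields $\langle f,A^{-1}f\rangle\le c\sqrt\delta/(\zeta\kappa)^2$. Also $\langle f,Bf\rangle\le c$ for small $\zeta\kappa$. Equations~\eqref{thermal} and \eqref{geo} then imply
\begin{equation}\label{edge}
\|b_2e_\bq\|_*^2\le c\,\delta^{1/4}M .
\end{equation}

\subsubsection{Interior of the cloud}

Now let $f=Qb_1e_\bq$ and $f'=Qb_1e_{\bq'}$. On the support of $b_1$ we have $\eta=\sqrt\rho+O(\zeta^2)$. Replacing $\eta$ by $\sqrt\rho$ and integrating by parts once gives $|\langle f,\eta\theta\rangle|\le c_\delta/\kappa$ for normalized $\eta\theta\perp\eta$. Since also $\langle f,Bf\rangle\le c$, Eq.~\eqref{var} shows that
\begin{equation}\label{apriori}
\langle f,\cR_\Omega f\rangle\le c_\delta\min\{(\zeta\kappa)^{-2},\Omega^{-2}\}.
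\end{equation}
Put $\Omega=\zeta\kappa\nu$ with $\nu$ bounded, let $w=\cR_\Omega f$, and define
\[
\theta=(\zeta\kappa)^2\,w/\eta,\qquad{\bf J}=\eta\nabla\theta/\kappa,\qquad\sigma=\zeta\kappa\,\Omega\,\eta\,B^{-1}w .
\]
From $\langle w,Aw\rangle+\Omega^2\langle w,B^{-1}w\rangle=\langle f,w\rangle$ and Eq.~\eqref{apriori}, the quantities $\|{\bf J}\|$, $\langle\sigma/\eta,B\,\sigma/\eta\rangle$ and hence $\|\sigma\|$ are bounded.

We test the equation $Aw+\Omega^2B^{-1}w=f$ with $\eta\chi$, where $\chi$ is smooth with compact support. We test $B(\sigma/\eta)=\nu\eta\theta$ with $\nabla\cdot{\bf Y}/(\kappa\eta)$, which is orthogonal to $\eta$. Here ${\bf Y}$ is supported in a fixed compact subset of the open unit ball, and its $j$th derivatives are $O(\kappa^j)$. The result is
\begin{subequations}\label{weak}
\begin{align}
\frac1\kappa\int\eta\,\nabla\chi^*\cdot{\bf J}+\nu\int\chi^*\sigma&=\int\eta\,\chi^*f,\label{weak1}\\
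\frac2\kappa\int(\nabla\cdot{\bf Y}^*)\,\sigma+\nu\int\frac{{\bf Y}^*\cdot{\bf J}}{\eta}&=o(1).\label{weak2}
\end{align}
\end{subequations}
The $o(1)$ term is the matrix element of $A$. It is small by the Cauchy-Schwarz inequality, because the $A$-form of the test function is $O(\zeta^2\kappa^2+\zeta^2\|\nabla\eta\|^2)$, which vanishes by Eq.~\eqref{kin}. Passing to subsequences, we may assume that $\nu$ converges and that one of the following two cases holds.

\emph{Case 1: $\bq$ and $\bq'$ converge.} We may then use $\kappa=1$. Along a subsequence, ${\bf J}$ and $\sigma$ converge weakly in $L^2$, and $\theta$ converges weakly in $H^1_{\rm loc}$ of the ball. We keep the same names for the limits. Then ${\bf J}=\sqrt\rho\,\nabla\theta$ in the ball and $\int\rho\,\theta=0$. Moreover $\theta$ is square integrable on the ball, since the integral in Eq.~\eqref{sphere} diverges only logarithmically.

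Equation~\eqref{weak2} now says that $2\sigma-\nu\theta$ is constant in the ball. In Eq.~\eqref{weak1} we take $\chi=Z_s$, cut off in a shell outside the ball, and let the thickness of that shell tend to zero after the limit. We have $\int\rho\nabla Z_s^*\cdot\nabla\theta=\lambda_s\langle Z_s,\theta\rangle$. No boundary term arises, because $\theta\in L^2$ and $\rho$ vanishes linearly. Hence
\[
(\lambda_s+\nu^2/2)\langle Z_s,\theta\rangle=h_s^{b}(\bq),\qquad s\ne0,
\]
where $h_s^b$ is Eq.~\eqref{h} with $b_1e_\bq$ in place of $e_\bq$. Using $\int\rho\,\theta=0$, we conclude that
\begin{equation}\label{case1}
\zeta^2\langle f',\cR_\Omega f\rangle=\sum_{s\ne0}\frac{h_s^b(\bq)\,h_s^{b*}(\bq')}{\lambda_s+\nu^2/2}+o(1).
\end{equation}

\emph{Case 2: $q\to\infty$.} Along a subsequence $\bq'/\kappa$ tends to a unit vector ${\bf n}$. Also $-i\,{\bf n}\cdot{\bf J}e_{-\bq'}$, $\sigma e_{-\bq'}$ and $e_{\bq-\bq'}$ have weak limits $a$, $\tilde\sigma$ and $F$ in the ball. We choose $\chi=\chi_0e_{\bq'}$ and ${\bf Y}={\bf n}\chi_0e_{\bq'}$, with $\chi_0$ an arbitrary smooth function supported inside the ball. Equations~\eqref{weak} become algebraic,
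\[
\sqrt\rho\,a+\nu\tilde\sigma=\sqrt\rho\,b_1F,\qquad2\sqrt\rho\,\tilde\sigma=\nu a,
\]
and give $a=\rho\,b_1F/(\rho+\nu^2/2)$.

It remains to evaluate $(\zeta\kappa)^2\langle f',w\rangle=\int b_1e_{-\bq'}\eta\theta$. On the support of $b_1$ the $H^1$ norm of $\theta$ is $O(\kappa)$, so replacing $\eta$ by $\sqrt\rho$ costs $O(\zeta^2\kappa)$. We integrate by parts along $\bq'$. The term containing $\nabla\theta$ tends to $\int b_1a$. The other term is $O(1/\kappa)$, as a second integration by parts shows. Thus
\begin{equation}\label{case2}
(\zeta\kappa)^2\langle f',\cR_\Omega f\rangle=\int_{r<1}\frac{b_1^2\,\rho\,e_{\bq-\bq'}}{\rho+\nu^2/2}+o(1).
\end{equation}
Since the sequences were arbitrary, Eqs.~\eqref{case1} and \eqref{case2} hold uniformly for bounded $\nu$.

\subsubsection{Frequency sum}

By Eq.~\eqref{apriori}, the frequencies $|\Omega|>L\zeta\kappa$ contribute at most $c_\delta M/L$ to $\langle f',Pf\rangle$. The same holds for the explicit terms in Eqs.~\eqref{case1} and \eqref{case2}. The remaining frequencies have total weight at most $2T+cL\zeta\kappa$, so their errors add up to $o(M)$. We let $L\to\infty$ and use $2T\sum_\Omega(\epsilon^2+\Omega^2)^{-1}=\coth(\epsilon/2T)/\epsilon$. Up to $o(M)$, the element $\frac14\langle f',Pf\rangle$ is then the sum in Eq.~\eqref{G} in case 1, and the integral in Eq.~\eqref{local} in case 2, with the cutoff $b_1$ inserted. These expressions are at most $cM$, and removing $b_1$ changes them by a fraction of $M$ that vanishes with $\delta$.

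The density quadrature is negligible in the interior. Indeed $B\ge2Q\eta^2Q$ gives $\langle f,B^{-1}f\rangle\le\frac12\|b_1/\eta\|^2$, so Eq.~\eqref{thermal} yields $\langle f,Sf\rangle\le c_\delta(1+T)=o(M)$. Also $\|f\|^2=o(M)$. By Eqs.~\eqref{dominate}, \eqref{exterior} and \eqref{edge}, adding the edge and the exterior changes the matrix elements of $P-1$ and $S-1$ by at most $c\,\delta^{1/8}M+o(M)$. We now let $\delta\to0$ and use Eq.~\eqref{ga}. This proves Eq.~\eqref{kernels} in case 1, and its analogue with the integral \eqref{local} in case 2.

Finally, the sum \eqref{G} and the integral \eqref{local}, divided by $M$, depend on $\zeta$ and $T$ only through $T/\zeta$. Given a sequence with $q\to\infty$, we may thus decrease $\zeta$ at fixed $T/\zeta$ in each of its members, until the error of case 1 is as small as we wish. Case 2 applies to the new sequence as well, so the sum and the integral agree up to $o(M)$. This completes the proof of Eqs.~\eqref{kernels} and \eqref{local}.

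\section{Results}
\label{sec:results}

In the asymptotic results below we assume, besides Eq.~\eqref{limit}, the usual validity condition of Bogoliubov theory,
\begin{equation}\label{depletion}
N\to\infty,\qquad\langle\delta\hat N\rangle/N\to0 .
\end{equation}

\subsection{Wave functions}

The transform of $\sqrt\rho$ is a Bessel function. The angular average of $e_\bq$ is at most $c(qr)^{(1-d)/2}$, so Eq.~\eqref{profile} gives
\begin{equation}\label{Phi}
\Phi_\bq=\frac{\sqrt N\,(2\pi)^{d/2}}{\|\eta\|}\Bigl[\sqrt{\frac\pi2}\,\frac{J_{(d+1)/2}(q)}{q^{(d+1)/2}}+O\bigl(\zeta\kappa^{(1-d)/2}\bigr)\Bigr].
\end{equation}
The condensate therefore displays its oscillating diffraction pattern throughout the range $q\ll\zeta^{-2/3}$. In two dimensions the leading term is $\sqrt{8\pi N}\,j_1(q)/q$, where $j_n$ denotes the spherical Bessel functions.

In two dimensions the phonon amplitudes are elementary as well. The modes $s=(n,l)$ are the Zernike polynomials
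\[
Z_{nl}=\sqrt{\frac{2n+|l|+1}{\pi}}\;r^{|l|}P_n^{(0,|l|)}(2r^2-1)\,e^{il\vartheta},\qquad
\epsilon_{nl}=2\zeta\varpi_{nl},\qquad\varpi_{nl}^2=2n^2+2n|l|+2n+|l| .
\]
We expand the Jacobi polynomial in powers of $1-r^2$ and use Sonine's integral,
\[
\int_0^1\dd r\,r^{|l|+1}(1-r^2)^{i+1/2}J_{|l|}(qr)=(2i+1)!!\,\frac{j_{|l|+i+1}(q)}{q^{i+1}},\qquad i=0,1,2,\dots
\]
With $\vartheta$ and $\vartheta'$ now the polar angles of $\bq$ and $\bq'$, Eq.~\eqref{G} becomes
\begin{align}
G(\bq,\bq')&=\frac\pi\zeta\sum_{(n,l)\ne(0,0)}\frac{2n+|l|+1}{\varpi_{nl}}\,\coth\frac{\zeta\varpi_{nl}}{T}\;I_{nl}(q)\,I_{nl}(q')\cos l(\vartheta-\vartheta'),\label{G2d}\\
I_{nl}(q)&=\sum_{i=0}^n(-1)^i\binom ni\binom{n+|l|+i}{i}(2i+1)!!\,\frac{j_{|l|+i+1}(q)}{q^{i+1}}+\delta_{n1}\delta_{l0}\,\frac{j_1(q)}{3q}.\nonumber
\end{align}
The last term comes from the subtraction in Eq.~\eqref{h}, which affects only the breathing mode.

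\subsection{Momentum distribution}

We abbreviate $G_q=G(\bq,\bq)$. This quantity lies between two constant multiples of $M$. For bounded $q$ this follows from Eq.~\eqref{G}, since the function projected in Eq.~\eqref{h} has zero mean and never vanishes identically. For large $q$ it follows from Eq.~\eqref{local}. Equations~\eqref{nq} and \eqref{kernels} then give
\begin{equation}\label{mean}
\langle\hat n_\bq\rangle=(\Phi_\bq^2+G_q)\,[1+o(1)].
\end{equation}
For $q\gg1$, Eq.~\eqref{local} has the quantum and thermal limits
\begin{equation}\label{Glimits}
G_q\simeq\frac{\int\sqrt\rho}{2\sqrt2\,\zeta q}\quad(T\ll\zeta q),\qquad G_q\simeq\frac{T\,V_d}{2\zeta^2q^2}\quad(T\gg\zeta q),
\end{equation}
with $V_d$ the volume of the unit ball.

At fixed $q$ the condensate dominates, except at its nodes. To see this, note that the interior function $Qb_1e_\bq$ has bounded norm, so that $\langle\delta\hat N\rangle\ge\|\gamma\|\ge cM$, and $N\gg M$ by Eq.~\eqref{depletion}. However, the envelope of $\Phi_\bq^2$ decays as $q^{-d-2}$, faster than $G_q$. The competition between these two tails decides the sign of the correlations.

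\subsection{Correlation functions}

We begin with a result that needs no limit. Let $T=0$, and replace the harmonic potential by any confining one, in any dimension and without any symmetry. Equation~\eqref{order} still holds, since it uses only $0<A\le B$.

Consider a detector with a bounded real sensitivity $D(\bq)$, and its mirror image $D(-\bq)$. Write $D(-i\nabla)\eta/\|\eta\|=a_1+ia_2$ with $a_1,a_2$ real. Since $\eta$ is real, the mirror detector corresponds to $a_1-ia_2$. The linear terms of Eq.~\eqref{nq} in the two signals are therefore
\[
\sqrt N\int\bigl[a_1(\hat\Lambda+\hat\Lambda^\dagger)\mp ia_2(\hat\Lambda-\hat\Lambda^\dagger)\bigr].
\]
Normal ordering their product and removing the shot noise, we find
\begin{equation}\label{signD}
\int\frac{\dd^d\bq\,\dd^d\bq'}{(2\pi)^{2d}}\,D(\bq)D(-\bq')\,C^{(1)}(\bq,\bq')
=-N\Bigl[\langle Qa_1,(1-S_0)Qa_1\rangle+\langle Qa_2,(P_0-1)Qa_2\rangle+\Bigl(\int\frac{\dd^d\bq}{(2\pi)^d}D|\phi_\bq|^2\Bigr)^2\Bigr].
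\end{equation}
All three terms in the bracket are nonnegative by Eq.~\eqref{order}. Shrinking the detector to a point gives, wherever the kernel is continuous,
\begin{equation}\label{sign}
C^{(1)}(\bq,-\bq)\le-N|\phi_\bq|^4 .
\end{equation}
The right hand side is the value for $N$ independent atoms in the orbital $\varphi_0$. The negative sign seen in Ref.~\cite{Lovas} is thus general: both the reduced density noise and the enhanced phase noise of a repulsive gas lower $C^{(1)}(\bq,-\bq)$.

We now return to the large isotropic cloud and insert Eq.~\eqref{kernels} in Eq.~\eqref{wick}. The terms containing $\phi_\bq$ explicitly are negligible, for the following reasons. Equation~\eqref{Phi} shows that $\kappa\phi_\bq$ is bounded. This disposes of $N\phi_\bq^2\phi_{\bq'}^2=O(\Phi_\bq^2)$ and $\phi_\bq\phi_{\bq'}\gamma=O(M)$. Positivity of the state implies $\alpha(1+\gamma)^{-1}\alpha\le\gamma$, and hence $\Gamma\le2(1+\|\gamma\|)\gamma$. Using $\|\gamma\|\le\langle\delta\hat N\rangle$ in the first of the following estimates and Eq.~\eqref{norm} in the second, we obtain
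\[
\phi_\bq^2\,\Gamma(\bq',\bq')\le c\,\Phi_\bq^2M\,\frac{1+\langle\delta\hat N\rangle}{N},\qquad
\phi_\bq^2\phi_{\bq'}^2\,{\rm Tr}\,\Gamma\le c\,\Phi_\bq^2M\,\frac{\langle\delta\hat N\rangle}{N}.
\]
Both are $o(\Phi_\bq^2M)$. We arrive at our main result: under conditions \eqref{limit} and \eqref{depletion},
\begin{equation}\label{main}
C(\bq,\bq')=2\Phi_\bq\Phi_{\bq'}\bigl[G(\bq,\bq')-G(\bq,-\bq')\bigr]+G(\bq,\bq')^2+G(\bq,-\bq')^2+o\bigl(M[M+\Phi_\bq^2+\Phi_{\bq'}^2]\bigr).
\end{equation}
The first term is odd under $\bq'\to-\bq'$ and the next two together are even. These are the asymptotic forms of the ``$p$-wave'' and ``$d$-wave'' patterns of Ref.~\cite{Lovas}.

\emph{Central peak.} At fixed $q\neq0$, away from the nodes of Eq.~\eqref{Phi}, the first term dominates. Only modes of odd parity contribute to it, and their weight is positive because $\sqrt\rho\,\sin\bq\cdot\by$ does not vanish identically. Hence
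\[
C(\bq,-\bq)<0,\qquad C(\bq,-\bq)/C(\bq,\bq)\to-1 .
\]
Shot noise aside, the anticorrelation is perfect. Its size relative to the background is of order $M/N$. For $d=2$ one has $N\simeq\pi/(4\tilde g\zeta^2)$ with $\tilde g=mg/\hbar^2$, so at $T=0$ this ratio is of order $\sqrt{\tilde g/N}$, in agreement with Ref.~\cite{Lovas}.

As a check on the prefactors, take the dipole modes $(0,\pm1)$ in Eq.~\eqref{G2d}. At $T=0$ they contribute $(2\zeta N)^{-1}\nabla\Phi_\bq^2\cdot\nabla\Phi_{\bq'}^2$ to Eq.~\eqref{main}. This is exactly the effect of rigidly shifting the distribution by the zero point momentum of the center of mass.

\emph{Beyond the central peak.} For $q\to\infty$, Eq.~\eqref{local} gives $G(\bq,-\bq)=o(M)$, so that
\begin{equation}\label{pm}
C(\bq,\pm\bq)=G_q\,(G_q\pm2\Phi_\bq^2)+o\bigl(G_q[G_q+\Phi_\bq^2]\bigr).
\end{equation}
Let $g^{(2)}=1+C/\langle\hat n_\bq\rangle\langle\hat n_{\bq'}\rangle$, and let $p=\Phi_\bq^2/(\Phi_\bq^2+G_q)$ be the condensed fraction of the mode $\bq$. Then, with errors $o(1-p)$,
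\begin{equation}\label{law}
g^{(2)}(\bq,-\bq)=1+(1-p)(1-3p),\qquad g^{(2)}(\bq,\bq)=2-p^2 .
\end{equation}
The dimension, the coupling and the temperature enter only through $p$. Opposite momenta are anticorrelated when more than a third of the atoms in the mode belong to the condensate. The minimum is $g^{(2)}=2/3$, reached at $p=2/3$.

The dependence on $\bq'$ follows from Eq.~\eqref{local}. For $d=2$, with $\Delta=|\bq-\bq'|$, the ratio $G(\bq,\bq')/G_q$ tends to $3j_1(\Delta)/\Delta$ in the quantum regime and to $2J_1(\Delta)/\Delta$ in the thermal regime.

\emph{Range of the anticorrelations.} For $q\gg1$, Eq.~\eqref{Phi} gives
\begin{equation}\label{W}
\frac{2\Phi_\bq^2}{G_q}=W(q)\Bigl[\cos\Bigl(q-\frac{(d+2)\pi}4\Bigr)+o(1)+O(\zeta q^{3/2})\Bigr]^2,\qquad
W(q)=\frac{2(2\pi)^dN}{q^{d+2}\,G_q\int\rho},
\end{equation}
where we evaluate $G_q$ with the integral \eqref{local}. Since $q^2G_q$ increases with $q$, the envelope $W$ decreases at least as fast as $q^{-d}$. There is thus a unique $q_*=k_*R_c$ with $W(q_*)=1$. Because $N\gg M$ at fixed $q$, we have $q_*\to\infty$.

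Suppose that $q_*\ll\zeta^{-2/3}$. For any fixed $\beta>0$, Eqs.~\eqref{pm} and \eqref{W} then imply the following in the window $1\ll q\ll\zeta^{-2/3}$, subject to Eq.~\eqref{limit}.
\begin{enumerate}
\item For $q\le(1-\beta)q_*$, every extremum of the cosine lies in a ring (a shell, if $d=3$) where $C(\bq,-\bq)<0$. Neighboring rings are separated by a node of $\Phi_\bq$, at which $g^{(2)}(\bq,-\bq)\to2$.
\item In every ring with $W\ge4+\beta$, the ratio \eqref{W} passes through $4$ on both flanks, and there $g^{(2)}(\bq,-\bq)\to2/3$.
\item For $q\ge(1+\beta)q_*$, one has $C(\bq,-\bq)>0$.
\end{enumerate}
At $T=0$ the last statement extends to all $q\ll1/\zeta$. In that case $W=(q_*/q)^{d+1}$, so the error term obeys $W\zeta^2q^3\le\zeta^2q_*^3\to0$ for $q\ge q_*$.

There are thus about $q_*/\pi$ anticorrelated rings. From Eq.~\eqref{Glimits}, the last one lies at
\begin{equation}\label{qstar}
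\begin{array}{c|cc}
q_* & T\ll\zeta q_* & T\gg\zeta q_*\\ \hline
d=2 & (48\sqrt2\,N\zeta)^{1/3} & (32\,N\zeta^2/T)^{1/2}\\
d=3 & (240\sqrt2\,N\zeta)^{1/4} & (45\pi\,N\zeta^2/T)^{1/3}
\end{array}
\end{equation}
In two dimensions and in physical units, these read
\begin{equation}\label{kstar}
k_*R_c=\Bigl(\frac{24\pi R_c}{\tilde g\,\xi_h}\Bigr)^{1/3}\quad\text{(quantum)},\qquad
k_*R_c=2\sqrt{n(0)\lambda_T^2}\quad\text{(thermal)},
\end{equation}
where $n(0)=\mu/g$ is the central density and $\lambda_T=\sqrt{2\pi\hbar^2/mk_BT}$.

At $T=0$ and $d=2$, the condition $q_*\ll\zeta^{-2/3}$ means $\tilde g\gg\zeta$. With the standard estimate $\langle\delta\hat N\rangle/N\simeq\tilde g/4\pi$, the regime described is $\xi_h/R_c\ll\tilde g\ll1$, that of a large, weakly interacting cloud. For the parameters $\tilde g=4$ and $\zeta=0.01$ of Ref.~\cite{Lovas}, Eq.~\eqref{kstar} gives $k_*R_c\approx11$. This number is only indicative, since the depletion there is about $30\%$.

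\subsection{Simple model for the rings}

Equation~\eqref{pm} has a classical interpretation, which extends the interference picture of Ref.~\cite{Wright}. Let the condensate carry a small random real phase, so that its wave function is multiplied by $1+i\theta(\by)$. The amplitudes at opposite momenta are then
\[
\psi_\bq=\Phi_\bq+z,\qquad\psi_{-\bq}=\Phi_\bq-z^*,
\]
where $z$ is $i$ times a Fourier component of $\theta$, weighted by the condensate. For $q\gg1$ we take $z$ to be a circular Gaussian variable with $\langle|z|^2\rangle=G_q$. The occupations satisfy
\[
n_\bq-n_{-\bq}=4\Phi_\bq\,{\rm Re}\,z,\qquad n_\bq+n_{-\bq}=2\Phi_\bq^2+2|z|^2 .
\]
Their variances are $8\Phi_\bq^2G_q$ and $4G_q^2$, and the covariance of $n_\bq$ and $n_{-\bq}$ is $G_q^2-2\Phi_\bq^2G_q$, as in Eq.~\eqref{pm}.

The same phase fluctuation thus causes both effects. Its intensity feeds $\bq$ and $-\bq$ equally, while its interference with the condensate favors one of them at the expense of the other. The model does not depend on the origin of $\theta$. Anticorrelation alone therefore does not distinguish zero point motion from thermal phonons, whereas the value of $k_*$ and the line shape do.

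\section{Conclusion}
\label{sec:conclusion}

We have obtained the ToF correlations of a large trapped condensate in two and three dimensions, Eq.~\eqref{main}, from the central peak through the phonon tail and at zero or finite temperature. At $T=0$ we have also shown that the leading correlation between opposite momenta has a fixed sign in every trap, Eq.~\eqref{sign}.

The dip found numerically in Ref.~\cite{Lovas} is the first member of a family of anticorrelated rings. In absolute terms $C$ is largest at $|\bk|\sim1/R_c$, but negative values persist up to $k_*\gg1/R_c$, given by Eq.~\eqref{qstar}. In the rings the correlation function reaches minus one third of the background, so the effect does not fade as $N$ grows. Observing it requires a momentum resolution finer than the ring spacing $\pi/R_c$, and an expansion in which interactions are negligible.

Our derivation is complete within Bogoliubov theory, but it does not estimate the corrections to that theory, and it gives no rate for the $o(1)$ terms. The asymptotic formulas assume an isotropic trap and a true condensate. It would be interesting to follow the rings into the two dimensional quasicondensate regime, where the phase can no longer be treated linearly.

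\begin{thebibliography}{99}
\bibitem{HBT} R. Hanbury Brown and R. Q. Twiss, Nature {\bf 177}, 27 (1956).
\bibitem{Altman} E. Altman, E. Demler, and M. D. Lukin, Phys. Rev. A {\bf 70}, 013603 (2004).
\bibitem{Tenart} A. Tenart \emph{et al.}, Nat. Phys. {\bf 17}, 1364 (2021); arXiv:2105.05664.
\bibitem{Bureik} J.-P. Bureik, G. Herc\'e, M. Allemand, A. Tenart, T. Roscilde, and D. Cl\'ement, arXiv:2401.15340.
\bibitem{Mathey} L. Mathey, A. Vishwanath, and E. Altman, Phys. Rev. A {\bf 79}, 013609 (2009).
\bibitem{Bouchoule} I. Bouchoule, M. Arzamasovs, K. V. Kheruntsyan, and D. M. Gangardt, Phys. Rev. A {\bf 86}, 033626 (2012); arXiv:1207.4627.
\bibitem{Fang} B. Fang, A. Johnson, T. Roscilde, and I. Bouchoule, Phys. Rev. Lett. {\bf 116}, 050402 (2016); arXiv:1505.04675.
\bibitem{Wright} T. M. Wright, A. Perrin, A. Bray, J. Schmiedmayer, and K. V. Kheruntsyan, Phys. Rev. A {\bf 86}, 023618 (2012); arXiv:1207.1278.
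\bibitem{Lovas} I. Lovas, B. D\'ora, E. Demler, and G. Zar\'and, Phys. Rev. A {\bf 95}, 023625 (2017); arXiv:1609.01751.
\bibitem{Butera} S. Butera, D. Cl\'ement, and I. Carusotto, Phys. Rev. A {\bf 103}, 013302 (2021); arXiv:2008.13039.
\bibitem{Sakmann} K. Sakmann, A. I. Streltsov, O. E. Alon, and L. S. Cederbaum, Phys. Rev. A {\bf 78}, 023615 (2008); arXiv:0802.3417.
\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996); Phys. Rev. A {\bf 58}, 2385 (1998).
\bibitem{WuGriffin} W.-C. Wu and A. Griffin, Phys. Rev. A {\bf 54}, 4204 (1996); arXiv:cond-mat/9606076.
\bibitem{FetterRokhsar} A. L. Fetter and D. Rokhsar, Phys. Rev. A {\bf 57}, 1191 (1998); arXiv:cond-mat/9704234.
\bibitem{Zambelli} F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A {\bf 61}, 063608 (2000); arXiv:cond-mat/9912089.
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 61}, 043602 (2000).
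\bibitem{CastinDum} Y. Castin and R. Dum, Phys. Rev. A {\bf 57}, 3008 (1998); C. W. Gardiner, Phys. Rev. A {\bf 56}, 1414 (1997).
\bibitem{AndersonTrapp} W. N. Anderson and G. E. Trapp, SIAM J. Appl. Math. {\bf 28}, 60 (1975).
\bibitem{Gallo} C. Gallo and D. Pelinovsky, Asymptot. Anal. {\bf 73}, 53 (2011); arXiv:0911.3913.
\end{thebibliography}

\end{document}
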